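\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sfd}{\mathsf{d}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\Fail}{\mathtt{FAIL}}

\title{Sparse Navigable Graphs: Short Proofs of Algorithms and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna, Padaki, and Waingarten~\cite{KPW26} proved that the sparsest $\alpha$-navigable graph on an $n$-point metric has approximation threshold $\Theta(\log n)$, and that an $O(\log n)$-approximation can be found in $\Ot(n\cdot\OPT)$ time. They also gave a bicriteria algorithm based on fast matrix multiplication. We give short proofs of all three theorems.

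The $\Ot(n\cdot \OPT)$ bound follows from a single loop that doubles the weights of sets. Its analysis rests on one identity, which shows that the total weight times the number of uncovered elements does not grow in expectation. No concentration bound, greedy subroutine, or estimate of the optimum is needed. Combined with Thorup--Zwick clusters, the same loop gives a shorter proof of the $O(n^2\log^2 n)$ bound of Chen and Zhang~\cite{CZ26b}, which implies the bicriteria theorem. For hardness, we take disjoint copies of one graph, and this handles maximum and average degree together.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the graphs used in nearest neighbor search. A dataset $P$ of $n$ points in a metric space is stored as a directed graph, and a query is answered by repeatedly moving to the out-neighbor closest to it. Each move reads one out-neighborhood, so the graph should be as sparse as possible while still letting the search advance. We first recall how this goal was made precise and what is known about it.

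\paragraph{Navigability and Greedy Search~\cite{IX23}.}
Indyk and Xu showed that, for $\alpha>1$, the following property makes greedy search converge quickly to an approximate nearest neighbor.

\begin{definition}[$\alpha$-Navigability]
Let $(P,\sfd)$ be a finite metric space and $\alpha\ge1$. A directed graph on $P$ is \emph{$\alpha$-navigable} if every source $s$ has, for each target $t\ne s$, an out-neighbor $u$ with $\sfd(u,t)<\sfd(s,t)/\alpha$.
\end{definition}

\paragraph{Approximating the Sparsest Navigable Graph~\cite{KPW26,CDF26a}.}
Write $\OPT$ for the least number of edges in such a graph. Khanna, Padaki, and Waingarten~\cite{KPW26} proved three central theorems about the problem. First, a $(\ln n+1)$-approximation takes polynomial time, while a $(c\ln n)$-approximation is NP-hard for some constant $c>0$. Second, an $O(\log n)$-approximation takes $\Ot(n\cdot\OPT)$ time. Third, in $\Ot(n^\omega\log\Delta/\varepsilon)$ time one can come within $O(\log n)$ of the sparsest $2\alpha(1+\varepsilon)$-navigable graph. Here $\omega$ is the matrix multiplication exponent and $\Delta$ is the aspect ratio. Conway et al.~\cite{CDF26a} independently obtained logarithmic hardness and the $\Ot(n\cdot\OPT)$ bound, as well as time $\Ot(n^2)$ for $\alpha=1$ and points in general position.

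\paragraph{Near-Quadratic Time~\cite{CZ26b}.}
After further bicriteria results~\cite{CZ26a,CDF26b}, Chen and Zhang~\cite{CZ26b} gave an $O(\log n)$-approximation in $O(n^2\log^2 n)$ time for every $\alpha$. This implies both fast algorithms of~\cite{KPW26}, and it is the simplest earlier route to them that we know. Their algorithm guesses the optimal degree, builds two sets of pivots, runs greedy Set Cover on a sample of targets, and validates the answer on all targets. The sample is analyzed by Hoeffding's inequality and a union bound over all small families of sets.

\paragraph{Motivating Questions and Contributions.}
The $O(\log n)$-approximations developed in~\cite{KPW26,CDF26a,CZ26b} all imitate greedy Set Cover, so each must show that samples measure coverage accurately. On the hardness side, the reduction in~\cite{KPW26} uses auxiliary root points and a separate calculation for each sparsity objective. This raises two questions.
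\begin{itemize}
\item Can a small cover be found quickly without estimating what any set covers?
\item Can hardness be shown on a metric in which all points behave alike?
\end{itemize}
Both answers are yes, and they lead to short proofs of the three theorems at full strength. The other two results of~\cite{KPW26}, a bad instance for DiskANN and a query lower bound, are independent of these and are not revisited.

\subsection{Overview of Results}

\paragraph{Hardness from Disjoint Copies (Theorem~\ref{thm:threshold}).}
We take many copies of a graph and place them at equal distances. Each point must then link to a dominating set in every other copy. All points therefore have nearly the same optimal degree, and one averaging argument serves both objectives. The only outside inputs are the greedy bound and the hardness of Set Cover, as in~\cite{KPW26}.

\paragraph{A Fast Algorithm from One Identity (Theorem~\ref{thm:sparse}).}
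We keep a weight on each set. A round buys a set drawn according to weight, and doubles the weights of the sets containing a random uncovered element. Let $p$ be the probability that the set contains the element. In expectation, the number of uncovered elements is multiplied by $1-p$ and the total weight by $1+p$. The two draws are independent, so the product is multiplied by $1-p^2$. On the other hand, a small cover forces the total weight to grow exponentially. Hence the uncovered elements soon run out.

\paragraph{Near-Quadratic Time and the Bicriteria Theorem (Theorem~\ref{thm:quadratic}).}
Each weight doubles only $O(\log n)$ times, which pays for all weight updates. The remaining cost is deleting covered targets, and we bound it with Thorup--Zwick clusters as in~\cite{CZ26b}. We keep the degree guess and one pivot set from that proof. The other pivot set, the greedy subroutine, the validation step, and the concentration argument all disappear. We do not recover the sharper ratio $(1+\varepsilon)(\ln n+1)$ outlined in~\cite{CZ26b}.

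\paragraph{Origins of the Ideas.}
Our loop is a variant of the unit-cost LearnOrCover algorithm of Gupta, Kehne, and Levin~\cite{GKL21} for random-order online Set Cover, whose analysis uses a KL-divergence potential. Coupled random updates and a product potential come from the fractional solvers of Grigoriadis and Khachiyan~\cite{GK95} and Koufogiannakis and Young~\cite{KY14}. The latter also charge running time to weight increases, and~\cite{CDF26a} notes that their solver can be adapted and rounded to give fast covers. Bounding rounds by weight doubling is classical~\cite{Cla95,BG95}. Lemma~\ref{lem:pivots} is due to Thorup and Zwick~\cite{TZ01}, and its use for navigability is due to~\cite{CZ26b}. Encoding domination by distances $1$ and $2$ is familiar from $k$-center~\cite{HN79}, and~\cite{KPW26} already amplifies hardness by replication. Our contribution is the simplification obtained by applying the product potential directly to the integral cover, together with the root-free reduction.

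\subsection{Organization of the Paper}

Section~\ref{sec:prelims} fixes notation and states the two cited facts about Set Cover. Section~\ref{sec:threshold} proves the approximation threshold. Section~\ref{sec:fast} proves the fast algorithms and can be read without Section~\ref{sec:threshold}.

\section{Preliminaries}\label{sec:prelims}

\subsection{The Sparsest Navigable Graph Problem}

Throughout, $n=|P|\ge2$ and $\log$ has base $2$. The two \emph{objectives} are the maximum out-degree and the number of edges. A \emph{$\rho$-approximation} under an objective is an $\alpha$-navigable graph whose value is at most $\rho$ times the optimum. We charge unit time for evaluating a distance, testing $\sfd(u,t)<\sfd(s,t)/\alpha$, operating on $O(\log n)$-bit integers, and drawing a uniform integer from a range of polynomial size.

\subsection{The Set Cover Problem}

An instance $(\calU,\calF)$ consists of a finite universe and an indexed family of subsets whose union is $\calU$. A \emph{cover} is a subfamily with the same union, and we seek a smallest one.

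\begin{lemma}[\cite{Joh74}]\label{lem:greedy}
The greedy algorithm finds, in polynomial time, a cover at most $\ln|\calU|+1$ times larger than the minimum.
\end{lemma}

\begin{lemma}[\cite{DS14}]\label{lem:sc-hard}
There is a constant $D\ge1$ for which approximating the minimum cover size within a factor $\frac12\ln|\calU|$ is NP-hard on instances with $|\calF|\le|\calU|^D$.
\end{lemma}

As observed in~\cite{KPW26,CDF26a}, navigability is a covering condition. For $u\neq s$, put
\[
Z(s,u):=\{t\in P : \sfd(u,t)<\sfd(s,t)/\alpha\}.
\]
The \emph{instance of $s$} has universe $P\setminus\{s\}$ and the $n-1$ sets $Z(s,u)$. It is feasible because $t\in Z(s,t)$. Let $k_s\ge1$ be its minimum cover size.

\begin{claim}\label{claim:local}
A graph is $\alpha$-navigable exactly when the out-neighbors of each $s$ index a cover of the instance of $s$. We have $\OPT=\sum_s k_s$. An $\alpha$-navigable graph with out-degree at most $\rho k_s$ at every $s$ is a $\rho$-approximation under both objectives.
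\end{claim}
\begin{proof}
The first sentence restates the definition. Out-neighborhoods of different sources can be chosen separately, so the two optima are $\max_s k_s$ and $\sum_s k_s$.
\end{proof}

\section{The Approximation Threshold is Logarithmic}\label{sec:threshold}

\begin{theorem}\label{thm:threshold}
Consider the sparsest $\alpha$-navigable graph problem on $n$-point metrics.
\begin{itemize}
\item For every $\alpha\ge1$, one can compute in polynomial time a graph that is a $(\ln n+1)$-approximation under both objectives.
\item There is a constant $c\in(0,1)$ such that computing a $(c\ln n)$-approximation is NP-hard under either objective. This holds for every fixed rational $\alpha\ge1$, including $\alpha=1$.
\end{itemize}
\end{theorem}

The first part is immediate from the preliminaries. The second needs a reduction from Set Cover.

\subsection{Reduction from Set Cover via Disjoint Copies}

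Let $(\calU,\calF)$ have minimum cover size $\tau\ge1$, and put $N=|\calU|+|\calF|$. Form the usual graph $\Gamma$ on $\calU\sqcup\calF$: join every two sets, and join each element to the sets containing it. Every cover is a dominating set of $\Gamma$. Conversely, a dominating set becomes a cover, of no greater size, once each element in it is replaced by a set containing that element.

\begin{definition}[Metric of Disjoint Copies]\label{def:copies}
Let $P$ consist of $N+1$ disjoint copies of $\Gamma$, so $n=N(N+1)$. For $u\ne t$, set
\[
\sfd(u,t)=\begin{cases}
1 & \text{if $u,t$ are adjacent in the same copy},\\
2 & \text{if $u,t$ are non-adjacent in the same copy},\\
2\alpha & \text{if $u,t$ are in different copies}.
\end{cases}
\]
\end{definition}

This is a metric. A triangle within one copy has all sides in $[1,2]$, and any other triangle has two sides equal to the largest distance $2\alpha$.

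\begin{lemma}\label{lem:reduction}
From a $\rho$-approximation on $(P,\sfd)$ under either objective, one can compute in polynomial time a cover of $\calU$ of size at most $2\rho\tau$.
\end{lemma}
\begin{proof}
If $t$ is outside the copy of $s$, then $\sfd(s,t)/\alpha=2$. So $t\in Z(s,u)$ exactly when $u$ equals $t$ or is adjacent to $t$. Thus $s$ covers the targets in another copy exactly when its out-neighbors there dominate that copy.

Link each $s$ to a dominating set of size $\tau$ in each of the $N$ other copies, and to the rest of its own copy. This graph is $\alpha$-navigable, and all its out-degrees are at most $N\tau+N\le2N\tau$. Under either objective, a $\rho$-approximation therefore has average out-degree at most $2\rho N\tau$. Take a vertex of least out-degree. One of the $N$ other copies contains at most $2\rho\tau$ of its out-neighbors. These dominate that copy and so yield the cover.
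\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For the first part, apply Lemma~\ref{lem:greedy} to the instance of each source and use Claim~\ref{claim:local}. For the second, take an instance from Lemma~\ref{lem:sc-hard} with $|\calU|\ge2$. Then $n\le N^3\le|\calU|^{3(D+1)}$. With $c=1/(12(D+1))$, Lemma~\ref{lem:reduction} turns a $(c\ln n)$-approximation into a cover within a factor $2c\ln n\le\frac12\ln|\calU|$ of the minimum.
\end{proof}

\begin{remark}
Up to the value of $c$, the construction also recovers two known strengthenings. The sparse graph in the proof of Lemma~\ref{lem:reduction} is $\beta$-navigable for every $\beta\in[\alpha,2\alpha)$. So hardness persists when the output is compared with the sparsest $\beta$-navigable graph, as shown in~\cite{CZ26a}. For $\alpha=1$ the instance can be made Euclidean, as in~\cite{CDF26a}. Map each point to the indicator vector of its incident edges, padded in private coordinates to have $N$ ones. Squared distances are then $2N-2$ for adjacent pairs and $2N$ for other pairs, and $1$-navigability depends only on the order of the distances.
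\end{remark}

\section{Fast Approximation Algorithms by Weight Doubling}\label{sec:fast}

We now prove the two running time bounds. Put $L:=4\log n+1$.

\begin{theorem}\label{thm:sparse}
For every $n$-point metric and every $\alpha\ge1$, there is a randomized algorithm with the following guarantees.
\begin{itemize}
\item With probability at least $1-1/n$, it outputs an $L$-approximation under both objectives.
\item It always runs in $O(n\cdot\OPT\cdot\log n)$ time.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:quadratic}
For every $n$-point metric and every $\alpha\ge1$, there is a randomized algorithm with the following guarantees.
\begin{itemize}
\item With probability $1-O(1/n)$, it outputs an $O(\log n)$-approximation under both objectives.
\item It always runs in $O(n^2\log^2 n)$ time.
\end{itemize}
\end{theorem}

For $\beta\ge\alpha$, every $\beta$-navigable graph is $\alpha$-navigable. Since also $\omega\ge2$, Theorem~\ref{thm:quadratic} contains the bicriteria theorem of~\cite{KPW26}, with $\log\Delta$ read as at least $1$.

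\begin{corollary}
For every $\varepsilon\in(0,1)$, one can compute in $\Ot(n^\omega\log\Delta/\varepsilon)$ time, with high probability, an $\alpha$-navigable graph whose maximum out-degree and number of edges are at most $O(\log n)$ times those of any $2\alpha(1+\varepsilon)$-navigable graph.
\end{corollary}

\subsection{Sparse Navigability via a Product Potential}

\paragraph{Algorithm Overview.}
Algorithm~\ref{alg:cover} maintains the uncovered elements $U$ and a weight $w(S)$ for each set. We write $W=\sum_{S\in\calF}w(S)$, and call one pass through the loop a \emph{round}. The algorithm is not told the size of the minimum cover.

\begin{algorithm}[H]
\caption{$\Cover(\calU,\calF)$}\label{alg:cover}
\KwIn{an instance with at most $n$ elements and at most $n$ sets}
\KwOut{a cover, or $\Fail$}
$U\gets\calU$, \ $\calT\gets\emptyset$, \ and $w(S)\gets1$ for all $S\in\calF$\;
\While{$U\ne\emptyset$ \textup{and} $W\le n^4$}{
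  Independently draw $x\in U$ uniformly and $S\in\calF$ with probability $w(S)/W$\;
  Add $S$ to $\calT$ and delete its elements from $U$\;
  Double the weight of every set containing $x$\;
}
\Return $\calT$ if $U=\emptyset$, and $\Fail$ otherwise\;
\end{algorithm}

\begin{lemma}\label{lem:cover}
Suppose the input of $\Cover$ has a cover of size at most $k$.
\begin{enumerate}
\item[(i)] In every execution, each weight doubles at most $L$ times, and there are at most $kL$ rounds.
\item[(ii)] The probability of returning $\Fail$ is at most $n^{-2}$.
\end{enumerate}
\end{lemma}

We deduce Theorem~\ref{thm:sparse} first and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Run $\Cover$ on the instance of each source $s$. With probability at least $1-1/n$, all runs return covers. These have size at most $k_sL$, so Claim~\ref{claim:local} gives the approximation ratio. The weights are integers of $O(\log n)$ bits, and membership in $Z(s,u)$ is tested in constant time. A round therefore takes $O(n)$ time by scanning all sets and elements. The total is $O(\sum_s nk_sL)=O(n\cdot\OPT\cdot\log n)$.
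\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:cover}}

\begin{proof}
(i) A weight doubles only while it is at most $n^4$. So it never exceeds $2n^4=2^L$, and it doubles at most $L$ times. Now fix a cover with at most $k$ sets. In each round one of them contains $x$ and has its weight doubled. Hence there are at most $kL$ rounds.

(ii) Condition on the state at the start of a round. Let $p=\Pr[x\in S]$, and let $U'$ and $W'$ be the values after the round. Computing $p$ by conditioning on $S$, and then by conditioning on $x$, gives
\[
p=\frac{\E\,|U\cap S|}{|U|}=\frac{\E\big[\sum_{R\in\calF:\,x\in R}w(R)\big]}{W}.
\]
Thus $\E\,|U'|=(1-p)|U|$ and $\E\,W'=(1+p)W$. Since $U'$ depends only on $S$ and $W'$ depends only on $x$, they are independent, and
\[
\E\big[\,W'\,|U'|\,\big]=(1-p^2)\,W|U|\le W|U|.
\]
The product $W|U|$ starts at no more than $n^2$, and the number of rounds is bounded by (i). So its final value has expectation at most $n^2$. If the algorithm fails, then $|U|\ge1$ and $W>n^4$, so the final value exceeds $n^4$. Markov's inequality finishes the proof.
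\end{proof}

\subsection{An $O(n^2\log^2 n)$-time Approximation}

\paragraph{Algorithm Overview.}
To speed up a round, we must find the newly covered targets without scanning all of $U$. Following~\cite{CZ26b}, we first link the source to a small shared set $H$ of \emph{pivots}. Let $\sfd(H,t)=\min_{h\in H}\sfd(h,t)$, which is $\infty$ if $H=\emptyset$. The \emph{cluster} of a point $u$ is
\[
C_H(u):=\{t\in P:\sfd(u,t)<\sfd(H,t)\}.
\]
Once the pivot edges are present, an edge to $u$ can only help with targets in $C_H(u)$. The next lemma makes all clusters small. We include its proof for completeness.

\begin{lemma}[\cite{TZ01}]\label{lem:pivots}
For every integer $1\le k\le2n$, one can compute in $O(n^2\log n)$ time a set $H$ of $O(k\log n)$ points, together with all its clusters, such that with probability at least $1-n^{-2}$ every cluster has size at most $n/k$.
\end{lemma}
\begin{proof}
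Call $u$ \emph{heavy} if $|C_H(u)|>n/k$. Start with $H=\emptyset$ and repeat the following step $\lceil3\log n\rceil$ times. Find the set $A$ of heavy points by brute force in $O(n^2)$ time. If $A\neq\emptyset$, add $2k$ independent uniform samples from $A$ to $H$.

Clusters only shrink, so after a step all heavy points lie in $A$. Let $u$ be one more independent uniform sample from $A$. For a fixed $t$, at most one of the $2k+1$ samples is strictly closer to $t$ than all the others. By symmetry, $t$ lies in the new cluster of $u$ with probability at most $1/(2k+1)$. That cluster thus has expected size below $n/(2k)$, and by Markov's inequality $u$ stays heavy with probability at most $1/2$. So each step at least halves the expected number of heavy points, which ends at no more than $n\cdot n^{-3}$.
\end{proof}

\begin{algorithm}[H]
\caption{$\mathrm{PivotAndCover}(P,\sfd,\alpha)$}\label{alg:quadratic}
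For each $t\in P$, sort $P$ by distance to $t$\;
\For{$k=1,2,4,\dots,2^{\lceil\log n\rceil}$}{
  Compute $H$ by Lemma~\ref{lem:pivots}, and abort if some cluster has size above $n/k$\;
  \ForEach{\textup{unfinished source} $s$}{
    $\calU\gets\{t\ne s:\sfd(s,t)/\alpha\le\sfd(H,t)\}$\;
    Run $\Cover$ on $\calU$ and the sets $Z(s,u)\cap\calU$, $u\ne s$, for at most $kL$ rounds\;
    \If{\textup{it returns a cover}}{
      Link $s$ to the points indexing the cover and to $H\setminus\{s\}$, and mark $s$ finished\;
    }
  }
}
\Return the graph if all sources are finished, and $\Fail$ otherwise\;
\end{algorithm}

\begin{claim}\label{claim:time}
Each run of $\Cover$ in Algorithm~\ref{alg:quadratic} takes $O(n\log n+k\log^2n)$ time.
\end{claim}
\begin{proof}
Store $U$ in an array with a table of positions. This supports membership, deletion, and uniform sampling in constant time. Store the sets in $O(\log n)$ such arrays, one for each possible weight. Setting these up takes $O(n\log n)$ time. Three costs remain.
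\begin{itemize}
\item \textbf{Sampling.} To draw a set, choose an array in proportion to its total weight and then a uniform entry. This takes $O(\log n)$ time per round, or $O(k\log^2n)$ in all.
\item \textbf{Deleting.} If $t\in Z(s,u)\cap\calU$, then $\sfd(u,t)<\sfd(s,t)/\alpha\le\sfd(H,t)$, so $t\in C_H(u)$. It therefore suffices to scan $C_H(u)$. Over $kL$ rounds we scan at most $kL\cdot n/k=nL$ entries.
\item \textbf{Doubling.} The points $u$ with $x\in Z(s,u)$ form a prefix of the sorted list of $x$. We walk along this prefix, moving each set to the next array and updating $W$. This takes constant time per round plus constant time per doubling. By Lemma~\ref{lem:cover}(i), there are at most $nL$ doublings.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
A target $t\ne s$ outside $\calU$ satisfies $\sfd(H,t)<\sfd(s,t)/\alpha$. Its nearest pivot is therefore different from $s$ and covers it. So every finished source covers all its targets, and any returned graph is $\alpha$-navigable.

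Fix $s$, and consider the first value $k\ge k_s$, so that $k<2k_s$. Suppose the algorithm reaches this run with $s$ unfinished. The restricted instance has a cover of size at most $k_s$. By Lemma~\ref{lem:cover}, the limit of $kL$ rounds does not interrupt the run, and $s$ finishes with probability at least $1-n^{-2}$. Whether $s$ finishes now or earlier, its out-degree is $O(k\log n)+kL=O(k_s\log n)$. Take a union bound over the $n$ sources and the $O(\log n)$ uses of Lemma~\ref{lem:pivots}. With probability $1-O(1/n)$, the algorithm does not abort and all these degree bounds hold. Claim~\ref{claim:local} then gives the approximation ratio.

Sorting and computing all pivot sets take $O(n^2\log^2n)$ time. Summing Claim~\ref{claim:time} over the $O(\log n)$ values of $k$, whose sum is $O(n)$, gives $O(n\log^2n)$ time per source. The total is $O(n^2\log^2n)$.
\end{proof}

\end{document}
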